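\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}[1][]{\noindent\textbf{Proof#1: }\ignorespaces}
  {\hspace*{\fill}$\Box$\medskip}

\newcommand{\eqdef}{:=}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Static Optimality with Leading Constant One\\
for Planar Point Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Several point location structures adapt to an unknown query sequence. They
match the best static search tree up to a constant factor in triangulations
and convex subdivisions. In connected subdivisions of size $n$, they lose a
further $O(\log\log^* n)$ per query.

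We give a deterministic linear-space structure for connected subdivisions that
answers any $m$ queries in time $O(\OPT+n)$ and with only
$\OPT+O(m\log(\OPT/m)+n)$ comparisons, where $\OPT$ is the cost of the best
linear decision tree for the sequence. For triangulations, this is
$\HH+O(\log\HH)$ amortized comparisons per query, where $\HH$ is the entropy,
and the second term is necessary. The previous bound was $\HH+O(\sqrt{\HH})$
even for a distribution known in advance. We also show that the worst-case
number of comparisons for planar point location is $\log n+\log\log n$, up to
an additive $O(\log\log\log n)$. For subdivisions that need not be connected,
we obtain time $O(\OPT+n\log n)$, and we show that no deterministic structure
has leading constant one.
\end{abstract}

\section{Introduction}

We ask how closely a point location structure that knows nothing about its
queries can approach the best search tree chosen in hindsight. The question
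joins two lines of research, one on the exact number of comparisons and one on
self-adjustment. We review both before describing our results.

\subsection{History for known distributions}

In one dimension, a query whose outcome has entropy $\HH$ can be answered with
$\HH+O(1)$ expected comparisons~\cite{GM59}, and no binary decision tree uses
fewer than $\HH$. In the plane, a comparison tests the query point against a
line, and $O(\log n)$ comparisons locate it in a subdivision of size
$n$~\cite{Kir83}. Seidel and Adamy~\cite{SA00} reduced this to
$\log n+2\sqrt{\log n}+O(\log\log n)$. They also showed that the square root is
necessary for trapezoidal search graphs, which test only against edges and
against vertical lines through vertices.

Arya, Malamatos, Mount and Wong~\cite{AMMW07} obtained the corresponding bound
$\HH+O(\sqrt{\HH}+1)$ for a triangulation with known query probabilities. If
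faces have many edges, the entropy of the answers is too weak a lower bound,
and one compares with the best linear decision tree instead. Collette et
al.~\cite{CDILM12} matched that tree with leading constant one in connected
subdivisions, by a reduction to triangulations. For disconnected subdivisions,
it can be matched within a constant factor~\cite{ABC17,BDDDKM10}.

\subsection{History for unknown distributions}

Splay trees~\cite{ST85} attain the one-dimensional entropy bound, up to a
constant factor, without being told the distribution. Iacono and
Mulzer~\cite{IM11} carried this \emph{static optimality} over to the plane. By
periodically rebuilding a biased structure on the most popular triangles, they
answer $m$ queries in a triangulation in time $O(m\HH+n)$. They left open the
case of faces with many edges.

Cheng and Lau~\cite{CL21} achieved time $O(\OPT+n)$ for convex subdivisions and
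$O(\OPT+n+m\log\log^*n)$ for connected ones. To our knowledge, these are the
best bounds so far, and there is no such result for disconnected subdivisions.
All these bounds lose a constant factor.

\subsection{Removing the constant factor}

We prove the following results.
\begin{enumerate}
\item In connected subdivisions, $O(\OPT+n)$ time and
$\OPT+O(m\log(\OPT/m)+n)$ comparisons suffice. In triangulations, the same
structure makes $m\HH+O(m\log\HH+n)$ comparisons (Theorem~\ref{main}).
\item In arbitrary subdivisions, $O(\OPT+n\log n)$ time suffices
(Theorem~\ref{general}). Here the leading constant of a deterministic structure
is at least $4/3$ (Theorem~\ref{fourthirds}).
\item If only comparisons are counted, a query in a triangulation costs
$\HH+\log\HH+O(1)$ on average, or $\log n+\log\log n+O(1)$ in the worst case
(Theorem~\ref{exact}). In both bounds, the first two terms are optimal,
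including their coefficients (Theorem~\ref{lower}).
\end{enumerate}

The square root in the earlier bounds arises because the search alternates
between two kinds of one-dimensional searches and wastes a constant number of
comparisons at each change. We avoid this with a rule for cutting a convex cell
that halves a potential in \emph{every} step, and that still cuts each segment
into only $O(t)$ pieces in $t$ steps. Like Preparata's trapezoid
method~\cite{Pre81} and the partitions of Paterson and Yao~\cite{PY90}, the rule
gives special treatment to segments that pass all the way through the cell. It
uses lines of arbitrary direction, so the lower bound of Seidel and Adamy does
not apply.

To learn the queries, we use periodic rebuilding as in~\cite{IM11}, and a
hierarchy of retriangulated caches as in~\cite{CL21}. Searching the caches one
after another would lose the leading constant. We therefore merge them into a
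single tree, and a query that misses all of them resumes its search deep inside
the backup structure.

\section{Notation}

Let $S$ be a subdivision of size $n$, that is, a plane graph with $n$ edges
(segments or rays) and no isolated vertices, given as a doubly-connected edge
list. We work on the real RAM, and we assume that $n$ is sufficiently large. A
\emph{triangle} is an intersection of at most three open halfplanes. A set is
\emph{free} if it meets no edge of $S$.

Let $P=\langle p_1,\dots,p_m\rangle$ be the query sequence. Each query must be
answered with its face before the next one arrives. We break ties by shifting
all queries by the same generic infinitesimal vector. Thus, no query lies on a
line that we construct, and the words ``cover'' and ``partition'' ignore
finitely many segments. A \emph{comparison} tests the current query against a
line. Running times include all preprocessing and rebuilding.

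As in~\cite{IM11}, we set $\log x\eqdef\max(1,\log_2x)$. For $x\ge1$, this
function satisfies Jensen's inequality up to an additive constant.

\begin{definition}
A \emph{linear decision tree} for $S$ is a binary tree of comparisons in which
the open region of every leaf is free.\footnote{If every edge separates two
different faces, this just says that the leaf determines the answer.} We write
$\OPT$ for the minimum, over all such trees, of the total number of comparisons
on $P$.
\end{definition}

\begin{definition}\label{def:entropy}
Assign to each query a free triangle that contains it, and let $f(T)$ be the
number of queries assigned to $T$. The \emph{entropy} $\HH$ of $P$ is the
minimum, over all assignments, of $\sum_T\frac{f(T)}{m}\log\frac{m}{f(T)}$.
\end{definition}

If $S$ is a triangulation, then $\HH$ is the entropy of the answers, as
in~\cite{IM11}. In general, we have the following observation of Collette et
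al.~\cite{CDILM12}.

\begin{lemma}\label{opt}
We have $m\HH\le\OPT+O(m\log(\OPT/m))$.
\end{lemma}

\begin{proof}
In an optimal tree, split each leaf of depth $d$ into at most $cd$ triangles,
for a constant $c$, and give each of them weight $2^{-d}/(cd)$. The weights sum
to at most $1$. If $p_t$ has depth $d_t$, then Gibbs' inequality gives
$m\HH\le\sum_t(d_t+\log d_t+O(1))$. Now apply Jensen's inequality.
\end{proof}

It is convenient to work in a bounded region. The map
$p\mapsto p/(1+\|p\|_1)$ sends the plane to an open square, and it is projective
on each quadrant. Once two comparisons have found the quadrant of a query, each
comparison on its image is a comparison on the query itself. We replace $S$ by
its image and add the boundary of the square. If $S$ is connected and bounded,
we join it to this boundary by one more segment. This takes $O(n)$ time. Every
free triangle breaks into $O(1)$ free triangles, so $\HH$ grows by $O(1)$. All
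upper bounds are proved in this setting.

Our main theorem and its counterpart for general subdivisions are as follows.

\begin{theorem}\label{main}
For every connected subdivision of size $n$, there is a deterministic structure
with $O(n)$ space that executes any sequence of $m$ queries in time
$O(m\HH+n)=O(\OPT+n)$. The number of comparisons is at most
\[
m\HH+O(m\log\HH+n)\ \le\ \OPT+O\Bigl(m\log\frac{\OPT}{m}+n\Bigr),
\]
and no query uses more than $\log n+O(\log\log n)$ of them.
\end{theorem}

\begin{theorem}\label{general}
For every subdivision of size $n$, there is a deterministic structure with
$O(n)$ space that executes any query sequence in time $O(\OPT+n\log n)$.
\end{theorem}

\section{A biased search tree}

Let $E$ be a multiset of segments in the square. We assume that they are
\emph{noncrossing}: no two intersect in a single point that is interior to both.
They may touch or overlap.

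\subsection{Splitting a cell}

Let $Q$ be a bounded open convex polygon. If $e\in E$ meets $Q$ but has no
endpoint in $Q$, we call $e\cap Q$ a \emph{chord}. Two chords are equal or
disjoint. A set of chords is \emph{aligned} if there are two points in the
closure of $Q$ that are strictly separated by each of them. A \emph{cell} is a
polygon $Q$ together with an aligned set of chords, which we call
\emph{protected}. For an integer $j\ge0$, the \emph{charge} of $e$ in $Q$ is
\[
c_j(e,Q)\eqdef
\begin{cases}
0 & \text{if $e$ misses $Q$,}\\
1 & \text{if $e\cap Q$ is a protected chord,}\\
2 & \text{if $e\cap Q$ is any other chord,}\\
(2j+3)\,\nu & \text{if $e$ has $\nu\ge1$ endpoints in $Q$.}
\end{cases}
\]
The charge will bound the number of pieces of $e\cap Q$ after $j$ more rounds of
cutting.

\begin{lemma}\label{split}
Let $Q$ be a cell that meets some segment. Suppose that each segment $e$ meeting
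$Q$ has a weight $w_e>0$ and an integer $j_e\ge1$. Then a line splits $Q$ into
two cells $Q^-$ and $Q^+$ such that
\begin{enumerate}
\item[(i)] $c_{j-1}(e,Q^-)+c_{j-1}(e,Q^+)\le c_j(e,Q)$ for all $e$ and all
$j\ge1$; and
\item[(ii)] $\sum_ew_e\,c_{j_e-1}(e,Q')\le\frac12\sum_ew_e\,c_{j_e}(e,Q)$ for
both $Q'\in\{Q^-,Q^+\}$.
\end{enumerate}
The split takes time $O(z\log z)$, where $z$ counts the corners of $Q$ and the
segments meeting $Q$.
\end{lemma}

\begin{proof}
We sweep $Q$ with a moving segment, distribute the charges along the sweep, and
cut at a weighted median.

\emph{The sweep.} The chords divide $Q$ into faces whose dual graph is a tree,
and a set of chords is aligned exactly if it lies on a path of this tree. Extend
the protected set to a path between two leaves. This does not increase any
charge. Let $g_1,\dots,g_r$ be the distinct protected chords, in order. They
divide $Q$ into two end slabs, which contain no chords, and $r-1$ middle slabs.
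Write $g_i=x_iy_i$, so that the slab between $g_i$ and $g_{i+1}$ is bounded by
two disjoint closed arcs of $\partial Q$, one from $x_i$ to $x_{i+1}$ and one
from $y_i$ to $y_{i+1}$. An unprotected chord in this slab has both ends on the
same arc, since otherwise it would lie on the path.

We sweep the first end slab by segments parallel to $g_1$, and the last one by
segments parallel to $g_r$. If there are no chords, we sweep all of $Q$ by
parallel segments. Each middle slab is swept by two \emph{fans}. First, one end
stays at $y_i$ while the other moves along the arc from $x_i$ to $x_{i+1}$. Then
one end stays at $x_{i+1}$ while the other moves from $y_i$ to $y_{i+1}$. A fan
whose arc is a single point is skipped. Every protected chord is a position of
the sweep. Every other chord lies within one fan and has both ends on the arc of
that fan.

Each point of $Q$ is swept exactly once, at a \emph{time} in $(0,1)$. Time is
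continuous on $Q$ and its level sets are segments, so it is constant or strictly
monotone along $e\cap Q$. The time of an end of $e\cap Q$ is defined as the limit
along $e\cap Q$. For $\lambda\in(0,1)$, let $Q^-$ and $Q^+$ be the parts swept
before and after time $\lambda$. In $Q^-$, we protect the chords $g_i$ of time
less than $\lambda$, and the pieces of all chords of $Q$ whose ends have times
$\alpha<\lambda\le\beta$. We treat $Q^+$ symmetrically, so it suffices to discuss
$Q^-$.

\emph{Alignment.} If $\lambda$ is at most the time of $g_1$, nothing is protected
in $Q^-$. If it exceeds the time of $g_r$, the protected chords are
$g_1,\dots,g_r$, and they are still aligned. Otherwise, consider the fan whose
time interval $(\lambda',\lambda'']$ contains $\lambda$. Let $x$ be the moving
end just before time $\lambda$. Every chord with $\alpha<\lambda\le\beta$ belongs
to this fan, and $x$ lies on the arc strictly between its two ends. Thus, the
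chord separates $x$ from the first end slab. So does every $g_i$ of time less
than $\lambda$. Hence $Q^-$ is a cell.

\emph{Tokens.} Fix $e$ and $j\ge1$. A protected chord gets one token of value
$1$. Any other chord gets a token of value $1$ at each end. An endpoint of $e$ in
$Q$ gets a token of value $2j+1$, and if there is only one such endpoint, the
other end of $e\cap Q$ gets a token of value $2$. The total value is at most
$c_j(e,Q)$.

We claim that the tokens of time less than $\lambda$ pay for $c_{j-1}(e,Q^-)$.
Suppose that $e$ meets $Q^-$, so that its earlier end has time less than
$\lambda$. If the later end also does, then $e$ falls under the same case of the
definition in $Q^-$ as in $Q$, and all its tokens are available. If not, the
later end of $e\cap Q^-$ lies on the cut, and there are three cases.
\begin{itemize}
\item The earlier end is an endpoint in $Q$. Its token and the new charge are
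both $2j+1$.
\item The earlier end is on $\partial Q$, and $e$ has an endpoint in $Q$. The
token has value $2$, and $e\cap Q^-$ is a chord.
\item $e\cap Q$ is a chord. The token has value $1$, and $e\cap Q^-$ is protected.
\end{itemize}
This proves the claim, and with it (i), for every $\lambda\in(0,1)$.

For (ii), take $j=j_e$ and multiply the tokens of $e$ by $w_e$. Let $\lambda$ be
a weighted median, so that at most half of the total lies strictly on either side
of it. Only tokens of value $2$ can have time $0$ or $1$, and each of them is
outweighed by its partner of value $2j_e+1\ge3$. Thus, $0<\lambda<1$. The dual
tree is found by sorting the chord ends along $\partial Q$, and the times are
found by binary search among the fans.
\end{proof}

\subsection{Split trees}

A \emph{split tree} starts from the square, with no protected chords, and applies
Lemma~\ref{split} to every cell that meets a segment. Different nodes may use
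different weights. The \emph{cut} of an inner node is the part of its line within
its cell. By (i) and induction, in any split tree,
\begin{equation}\label{eq:pieces}
\sum_{Q\text{ of depth }t}c_{L-t}(e,Q)\le4L+6
\qquad\text{for all $e\in E$ and $0\le t\le L$.}
\end{equation}
In particular, a segment meets $O(L^2)$ cells of depth at most $L$. The next
lemma is a planar analogue of Kraft's inequality.

\begin{lemma}\label{kraft}
Suppose that each $e\in E$ has a positive integer \emph{deadline} $L_e$, and that
\[
\sum_{e\in E}(4L_e+6)\,2^{-L_e}<1.
\]
Then there is a split tree in which no segment $e$ meets a cell of depth $L_e$ or
more. It can be built in time polynomial in $|E|$ and the largest deadline.
\end{lemma}

\begin{proof}
At depth $t$, we use $w_e=2^{-L_e}$ and $j_e=L_e-t$. We show by induction that
each cell $Q$ of depth $t$ satisfies $\sum_ew_ec_{L_e-t}(e,Q)<2^{-t}$, where the
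sum is over the segments that meet $Q$, and that all these segments have $L_e>t$.
The inequality holds at the root, and it passes to the children by (ii). A
segment with $L_e=t$ would contribute at least $2^{-t}$ on its own. The running
time follows from~(\ref{eq:pieces}).
\end{proof}

We also need to let the weights grow. For this, we use partial rebuilding with
a small slack per level, as Andersson and Lai~\cite{AL90} do for binary search
trees.

\begin{lemma}\label{dynamic}
Suppose that all weights start at $1$ and undergo unit increments, and that their
sum never exceeds a given $W\le n$. We can maintain a split tree of depth
$O(\log n)$ in which each $e$ meets only cells of depth at most
$\log(W/w_e)+O(\log\log n)$. The total time and space are $O(W\log^7n)$, even if
we spend $O(\log n)$ extra time on each new leaf. For every $d$, the nodes of
depth at most $d$ change $O(2^d\log n)$ times.
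\end{lemma}

\begin{proof}
Let $L\eqdef\lceil2\log n\rceil$ and $A\eqdef(4L+6)W$. For each cell $Q$ of depth
$t$, we maintain the invariant
\[
\Phi(Q)\eqdef\sum_ew_e\,c_{L-t}(e,Q)\le A\,2^{-t}(1+t/L).
\]
Since $2A\,2^{-L}<1$, cells of depth $L$ meet no segments. If $e$ meets $Q$, then
$w_e\le2A\,2^{-t}$, which is the claimed depth bound.

We build the tree with $j_e=L-t$. After an increment of $w_e$, we update the
$O(L^2)$ cells that $e$ meets. While some cell violates the invariant, we take one
of least depth and rebuild the subtree below its parent. The root never violates
the invariant.

By (ii), a cell of depth $t\ge1$ is created with slack at least $A\,2^{-t}/L$. It
is destroyed when it triggers a rebuilding. By~(\ref{eq:pieces}), all increments
together add at most $A$ to the cells of depth $t$. Hence these cells trigger at
most $2^tL$ rebuildings, which proves the last claim. Each such rebuilding
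involves $O(A\,2^{-t})$ segments. Each segment meets $O(L^2)$ cells, and as cells
have $O(L)$ corners, it costs $O(L^2)$ time in each of them. Summing over $t$
gives $O(AL^6)=O(W\log^7n)$.
\end{proof}

\section{The transformation}

We turn to Theorem~\ref{main}, so $S$ is connected throughout this section. We
use two ingredients, whose proofs are deferred to Section~\ref{sec:technical}.
The first provides families of triangles of which any free triangle meets only a
few.

\begin{lemma}\label{cover}
In $O(n)$ time, we can compute the planar map of a partition $\TT$ of the square
into $O(n)$ free triangles, such that any free triangle meets $O(\log^2n)$ of
them. Moreover, after $O(n)$ preprocessing, we can cover any $N$ given free
triangles by $O(N\log^2N)$ disjoint free triangles, such that any free triangle
meets $O(\log^2N)$ of them. This takes time $(N\log n)^{O(1)}$.
\end{lemma}

The second is an adaptive structure for $\TT$ that wastes $O(\log\log n)$
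comparisons per query.

\begin{lemma}\label{base}
Let $n\le M<2n$. There is a structure, consisting of a split tree $B$ and
secondary structures for its leaves, that locates up to $M$ queries in $\TT$. It
needs $O(n)$ space, and $O(n)$ total time for construction and updates.
Furthermore:
\begin{enumerate}
\item[(a)] the $j$th query that lands in a given $s\in\TT$ reaches a leaf of depth
at most $\log(M/j)+O(\log\log n)$, and it is completed in $O(\log\log n)$ further
steps;
\item[(b)] any free triangle meets the cells of $\log^{O(1)}n$ inner nodes of $B$;
\item[(c)] for every $d$, the nodes of depth at most $d$ change $O(2^d\log n)$
times.
\end{enumerate}
\end{lemma}

\subsection{Description of the structure}

Let $\eps>0$ be a small constant, and let $k$ be the largest integer with
$2^k\le\eps\log n$. Put $N_i\eqdef2^{2^i}$. Let $M_{k+1}$ be the power of two in
$[n,2n)$, and let $M_i\eqdef M_{i+1}/N_i$ for $i=k,\dots,0$. Then
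$M_i=M_0N_i/2$. We divide the query sequence into consecutive \emph{$i$-blocks} of
length $M_i$. Each query will be \emph{served} by one free triangle that contains
it. There are three parts.

\begin{enumerate}
\item The \emph{base structure} of Lemma~\ref{base}, with $M=M_{k+1}$. It is
restarted for each $(k+1)$-block.

\item Families $\TT_0,\dots,\TT_{k+1}$, each consisting of disjoint free triangles
labeled with their faces. We always have $\TT_{k+1}=\TT$. A triangle $s\in\TT_i$
has \emph{level} $i$, and a counter $\sigma(s)$ holds the number of queries that
it has served in the current $i$-block.

At the start of an $i$-block, $i\le k$, we declare the triangles $s\in\TT_{i+1}$
with $\sigma(s)\ge M_i$ to be \emph{retired} and the others to be \emph{active}.
At most $N_i$ triangles are retired, and we let $\TT_i$ be their cover from
Lemma~\ref{cover}. If several blocks start together, higher levels go first. The
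triangles of $\TT_0$ are always active. For every $i$,
\begin{equation}\label{eq:levels}
\text{any free triangle meets $O(4^i)$ triangles of $\TT_i$,}
\end{equation}
and $|\TT_i|=O(4^iN_i)$ for $i\le k$.

\item A split tree called the \emph{filter}. It is rebuilt with Lemma~\ref{kraft}
at the start of each $0$-block, and whenever the nodes of $B$ of depth at most
$d\eqdef2^k$ change. It has two kinds of segments.

First, for each active $s\in\TT_i$ with $i\le k$, we take the sides of $s$ and
break them where they cross sides of triangles of lower level. The pieces get the
deadline
\[
L(s)\eqdef\Bigl\lceil\log_2\frac{M_i}{\sigma(s)+M_0}\Bigr\rceil+a(i+1).
\]
Second, we take the cuts of the nodes of $B$ of depth less than $d$ and break them
where they cross segments of the first kind. The pieces get the deadline
$D\eqdef d+a'\lceil\log\log n\rceil$. Here $a$ and $a'\ge a$ are large constants.
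\end{enumerate}

A query descends in the filter. As soon as its cell is contained in an active
triangle of level at most $k$, it stops, and this triangle serves it. If the query
reaches a leaf without stopping, its cell meets none of the cuts taken from $B$.
The cell is then contained in the cell of a node of $B$ that has depth $d$ or is a
leaf of smaller depth. The query continues in the base structure from that node,
and it is served by its triangle in $\TT_{k+1}$. The pointers for both cases are
computed along with the filter.

\subsection{Initial analysis of the structure}

We first check that the filter exists and that the rebuilding is cheap.

\begin{lemma}\label{rebuild}
The segments of the filter satisfy the hypothesis of Lemma~\ref{kraft}, and the
filter has depth at most $D$. The whole structure needs $O(n)$ space and $O(m+n)$
time for construction and maintenance.
\end{lemma}

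\begin{proof}
Sides of triangles of the same level do not cross, and neither do cuts of $B$.
Thus, the pieces are noncrossing. If sides of two triangles cross, the triangles
intersect. By~(\ref{eq:levels}), a triangle $s\in\TT_i$ therefore yields $O(4^i)$
pieces. We have $0<L(s)\le2^i+a(i+1)\le D$, and
\[
\sum_{s\in\TT_i}\frac{\sigma(s)+M_0}{M_i}\le1+\frac{2|\TT_i|}{N_i}=O(4^i).
\]
Hence level $i$ contributes $O(a\,32^i\,2^{-a(i+1)})$ to the sum in
Lemma~\ref{kraft}. For large $a$, all levels together contribute less than $1/2$.

The levels up to $k$ contain $2^d\log^{O(1)}n$ triangles. By Lemma~\ref{base}(b),
the sides of each cross $\log^{O(1)}n$ cuts of $B$. Thus, there are
$2^d\log^{O(1)}n$ pieces of the second kind, and for large $a'$ they also
contribute less than $1/2$.

A $(k+1)$-block contains at most $n^{2\eps}$ many $0$-blocks, and the top of $B$
changes $O(n^\eps\log n)$ times during it. Rebuilding $\TT_0,\dots,\TT_k$ and the
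filter takes time $(n^\eps\log n)^{O(1)}$. For small $\eps$, the total is $o(n)$.
The base structure and the counters take $O(n)$ time per $(k+1)$-block, and there
are at most $m/n+1$ such blocks.
\end{proof}

Suppose that a query is the $j$th one served by $s\in\TT_i$ in the current
$i$-block. We call $\rho\eqdef M_i/j\ge1$ its \emph{rarity}. The rarity determines
the cost of the query.

\begin{lemma}\label{singlequery}
If a query of rarity $\rho$ is served at level $i$, then $2^i=O(\log\rho)$. The
query uses at most $\log\rho+O(\log\log\rho)$ comparisons and $O(\log\rho)$ time.
\end{lemma}

\begin{proof}
Consider a query in an active triangle $s'$ of level at most $k$. At depth
$L(s')$, or at an earlier leaf, its cell meets no side of $s'$, so it lies in
$s'$. Thus, the query stops by depth $L(s')$.

It follows that a query that enters the base structure lies in no active triangle
of level at most $k$. The retired triangles of $\TT_{l+1}$ are covered by $\TT_l$.
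By induction on $l$, the query lies in no triangle of $\TT_0,\dots,\TT_k$, and its
triangle in $\TT_{k+1}$ is active. So in all cases the serving triangle $s$ is
active. For $i\ge1$, this means that $\sigma(s)<M_{i-1}$ held at the start of the
current $(i-1)$-block. Hence $j\le2M_{i-1}$ and $\rho\ge N_{i-1}/2$. This gives
$2^i=O(\log\rho)$, which is trivial for $i=0$.

Suppose that $i\le k$. When the filter was last built, we had
$\sigma(s)+M_0\ge j$. The query thus stops by depth
$L(s)\le\log\rho+O(i+1)$.

Now suppose that $i=k+1$. The query makes at most $D=d+O(\log\log n)$ comparisons
in the filter, and it skips the first $d$ levels of $B$. By Lemma~\ref{base}(a),
the total is at most $\max(d,\log\rho)+O(\log\log n)$. Since $\rho\ge N_k/2$, we
have $d\le\log\rho+1$ and $\log\log n=O(\log\log\rho)$.
\end{proof}

Next, we show that a free triangle cannot contain many rare queries, even though
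the structure does not know this triangle.

\begin{lemma}\label{tail}
Consider any $f\ge1$ queries that lie in a common free triangle $T$, and let
$y\eqdef\log((m+n)/f)$. The sum of $\log\rho$ over these queries is at most
$f\,(y+2\log y+O(1))$.
\end{lemma}

\begin{proof}
Fix an integer $x\ge0$, and count the queries in $T$ with
$2^x\le\rho<2^{x+1}$. In one $i$-block, a triangle of $\TT_i$ serves at most
$M_i2^{-x}$ of them. Only $O(4^i)$ triangles of $\TT_i$ meet $T$, and there are at
most $(m+2n)/M_i$ many $i$-blocks. By Lemma~\ref{singlequery}, only levels with
$2^i=O(x+1)$ occur. The count is therefore $O((x+1)^2\,2^{-x}(m+n))$. With
$x_0\eqdef\lceil y+2\log y\rceil$, the sum in question is at most
\[
f(x_0+1)+\sum_{x>x_0}(x-x_0)\,O\bigl(x^22^{-x}(m+n)\bigr)
=f(x_0+1)+O\bigl(x_0^2\,2^{-x_0}(m+n)\bigr)=fx_0+O(f).
\]
\end{proof}

\subsection{Technical lemmas}\label{sec:technical}

We now supply the two ingredients. The first construction follows the
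decompositions of Chazelle et al.~\cite{CEGGHSS94} and of Hershberger and
Suri~\cite{HS95}; see also~\cite{CDILM12}. What we add is a version whose size and
crossing number depend on $N$ alone.

\medskip
\begin{proof}[ of Lemma~\ref{cover}]
We handle each face separately. Since $S$ is connected, a face is a simple polygon
if we regard repeated vertices and edges of its boundary as distinct. Let
$Z=\langle z_1,\dots,z_h\rangle$ be some of its vertices, in boundary order. The
\emph{balanced geodesic triangulation} of $Z$ consists of the region bounded by
the shortest paths between $z_1$, $z_{\lceil h/2\rceil}$ and $z_h$, and of the
regions obtained recursively from the two halves of $Z$.

We use the following standard facts~\cite{CEGGHSS94,HS95}. These geodesic
triangles partition the geodesic convex hull of $Z$. Each is geodesically convex.
Its interior, if nonempty, is a \emph{pseudo-triangle}: a polygon with three convex
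corners joined by reflex chains. A segment within the face meets $O(\log h)$ of
the pseudo-triangles. If $Z$ contains all vertices, the triangulation can be
computed in linear time.

A free triangle also meets only $O(\log h)$ pseudo-triangles. To see this, shrink
it to a compact triangle that meets the same ones. This triangle contains no vertex
of the face, so each of these pseudo-triangles meets one of its sides.

\emph{Refining a pseudo-triangle.} A pseudo-triangle $\psi$ is obtained from the
triangle of its corners by removing three convex \emph{caps}, the convex hulls of
its chains. Through each corner, draw a line that enters $\psi$. It separates the
two caps at that corner. The base of a cap $C$ and the two lines through its ends
bound a triangle $K$. The three triangles $K$ are disjoint, we have
$K\cap\psi=K\setminus C$, and the rest of $\psi$ consists of $O(1)$ triangles,
which we output.

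A point of $K\setminus C$ \emph{sees} an edge of the chain if the line of this edge
separates the point from $C$. The edges seen by a point form an interval of the
chain. Suppose that $u$ edges are \emph{marked}, and store them in a balanced search
tree. We assign each point that sees a marked edge to the highest such edge in the
tree. The points assigned to $e$ are those that see $e$ but see neither its nearest
ancestor on the left nor its nearest ancestor on the right. They form a free convex
polygon with $O(1)$ sides, which we triangulate and output.

Let $T$ be a free triangle. By geodesic convexity, $T\cap(K\setminus C)$ is convex,
so a line through some vertex $v$ of the chain separates it from $C$. Hence
\begin{equation}\label{eq:sees}
\text{every point of $T\cap(K\setminus C)$ sees one of the at most two chain edges
at $v$.}
\end{equation}
A point that sees an edge $e$, marked or not, can only be assigned to a node on the
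search path for $e$. Thus, $T$ meets $O(\log u)$ of the polygons in $K$.

\emph{The partition $\TT$.} We let $Z$ contain all vertices, and we mark all edges.
This gives the claimed size and crossing number. To build the planar map, we process
each search tree from the top. We extend each edge in both directions until it hits
the extension of its nearest ancestor on that side, or a side of $K$. The new
vertices appear on each such segment in sorted order, so this takes linear time.

\emph{The cover.} During preprocessing, we triangulate the faces~\cite{Cha91} and
build a point location structure~\cite{Kir83}. We also build the shortest path
structure of Guibas and Hershberger~\cite{GH89}. It returns any shortest path as a
balanced tree, which gives access to the $i$th vertex of the path in logarithmic
time (see also~\cite{AAS18}). All this takes $O(n)$ time.

For each corner of a given triangle $T$, approached from within $T$, we find the
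triangle of the triangulation that contains it, and we put the three vertices of
that triangle into $Z$. Then $|Z|\le9N$, and the geodesic convex hull of $Z$
contains all given triangles in the face. We obtain the corners and chains of the
pseudo-triangles implicitly, by binary search on the shortest paths.

For each given $T$ and each cap $C$, we mark at most two edges as
in~(\ref{eq:sees}). If $T\cap K$ misses $C$, we find $v$ by separating these two
convex polygons. Otherwise, if $T\cap(K\setminus C)$ is nonempty, then $T$ meets the
chain. As $T$ is free, it does so in the interior of an edge, and by convexity all
of $T\cap(K\setminus C)$ sees this edge. Both cases are handled by the usual binary
searches on convex polygons~\cite{CD87}.

Each chain now has $O(N)$ marked edges, and the output covers all given triangles.
Any free triangle meets $O(\log^2N)$ output triangles. Finally, we discard the
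output triangles that meet no given triangle, which leaves $O(N\log^2N)$.
\end{proof}

For the base structure, a planar separator absorbs the logarithmic factors of
Lemma~\ref{dynamic}.

\medskip
\begin{proof}[ of Lemma~\ref{base}]
Call two triangles of $\TT$ adjacent if their boundaries share a segment. This
defines a planar graph. Let $r\eqdef\lceil\log n\rceil^{14}$. In linear time, we can
find a set $X$ of $O(n/\sqrt r)$ triangles whose removal leaves components of size
at most $r$~\cite{AD96}. We add to $X$ the $O(n/r)$ triangles with more than $r$
neighbors. Let $E$ consist of the sides of the triangles in $X$.

A \emph{region} is a triangle of $X$ or a component of $\TT\setminus X$. The
\emph{border} of a triangle of $X$ consists of its sides. The border of a component
consists of the sides of all its neighbors in $X$. A border has at most $3r^2$
segments. A cell that meets a region but not its border lies within this region,
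and it meets no segment of $E$. For each region, we build a point location structure
with query time $O(\log r)=O(\log\log n)$. This takes linear time in
total~\cite{Cha91,Kir83}.

We maintain $B$ on $E$ with Lemma~\ref{dynamic}. Each new leaf is labeled with its
region through an $O(\log n)$ time point location in $\TT$. After every $r^3$th
query to a region, we increment the weights of its border. The total weight is at
most $W\eqdef3|X|+3M/r=O(n/\log^7n)$, so time and space are $O(n)$, and (c) holds.

When the $j$th query lands in $s$, each border segment of its region has weight at
least $1+\lfloor(j-1)/r^3\rfloor\ge j/r^3$. Every inner node on the search path meets
this border, which gives (a). For (b), a free triangle meets $O(\log^2n)$ regions. An
inner node that meets a region meets its border, and by~(\ref{eq:pieces}) there are
$O(r^2\log^2n)$ such nodes per region.
\end{proof}

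\subsection{Main theorem}

It remains to add up the costs.

\medskip
\begin{proof}[ of Theorem~\ref{main}]
Fix an assignment that attains $\HH$ in Definition~\ref{def:entropy}. Put
$y_T\eqdef\log((m+n)/f(T))$ and $\HH'\eqdef\HH+\log(1+n/m)$. Then
$\sum_Tf(T)y_T\le m\HH'$. Let $\rho_t$ be the rarity of $p_t$. By Lemma~\ref{tail}
and Jensen's inequality,
\[
\sum_{t=1}^m\log\rho_t\le m\HH'+O(m\log\HH').
\]
A second application of Jensen's inequality gives
$\sum_t\log\log\rho_t=O(m\log\HH')$. Since $m\log(1+n/m)=O(m+n)$,
Lemma~\ref{singlequery} bounds the number of comparisons by
\[
m\HH'+O(m\log\HH')=m\HH+O(m\log\HH+n).
\]
The search time is proportional to this number, and Lemma~\ref{rebuild} accounts for
the remaining time and for the space. The bounds in terms of $\OPT$ follow from
Lemma~\ref{opt}. The bound for a single query holds because $\rho_t<2n$.
\end{proof}

\section{Point location in triangulations}

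If we count only comparisons, we can determine the coefficient of the second term.

\begin{theorem}\label{exact}
Let $S$ be a triangulation of size $n$, with a probability $\pi_s>0$ for each
triangle $s$. There is a linear decision tree that locates every point of $s$ with
at most
\[
\log\frac1{\pi_s}+\log\log\frac1{\pi_s}+O(1)
\]
comparisons. In particular, every subdivision of size $n$ has a linear decision tree
of depth $\log n+\log\log n+O(1)$. Without any prior information, $m$ queries in a
triangulation can be answered deterministically with $m\HH+m\log\HH+O(m+n)$
comparisons.
\end{theorem}

\begin{proof}
When we pass to the square, we divide $\pi_s$ evenly among the $O(1)$ parts of $s$.
Now let $x\eqdef\log(1/\pi_s)$, and give each side of $s$ the deadline
$\lceil x+\log x\rceil+8\le2x+9$. The three sides contribute at most
$3(8x+42)\pi_s/(256x)<\pi_s$ to the sum in Lemma~\ref{kraft}. This proves the first
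claim. For the second, we triangulate and use equal probabilities.

For the third, we rebuild the tree before each query, with $\pi_s$ proportional to
one plus the number of earlier queries in $s$. The $j$th query in $s$ then has
$\pi_s=\Omega(j/(m+n))$. Since $f!\ge(f/e)^f$, the values $\log(1/\pi_s)$ over all
queries sum to at most $m\HH+O(m+n)$. By Jensen's inequality, their logarithms sum to
at most $m\log\HH+O(m+n)$.
\end{proof}

The lower bound is a consequence of T\'oth's theorem on binary space partitions.

\begin{theorem}\label{lower}
For arbitrarily large $n$, there is a triangulation of size $n$ for which every
linear decision tree has depth at least $\log n+\log\log n-\log\log\log n-O(1)$. On
this triangulation, for every $m$, every deterministic structure that answers queries
by comparisons needs $m(\HH+\log\HH-\log\log\HH-O(1))$ of them on some sequence of
length $m$.
\end{theorem}

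\begin{proof}
T\'oth~\cite{Tot03} constructed $N$ disjoint segments that every binary space
partition cuts into $\Omega(N\log N/\log\log N)$ fragments. Take a triangulation of
size $n=\Theta(N)$ that has these segments among its edges. A linear decision tree for
it is a binary space partition for the segments, and every fragment borders the
region of some leaf. This region lies in one triangle, so it borders at most three of
the segments. It cannot border two fragments of one segment, since by convexity the
cut between them would enter the region. Thus, there are
$\Omega(n\log n/\log\log n)$ leaves, and the depth bound follows.

At any moment, the behavior of a deterministic structure on its next query is a linear
decision tree. An adversary can always query a deepest leaf, and every sequence has
$\HH\le\log n+O(1)$.
\end{proof}

Hence the term $O(m\log\HH)$ in Theorem~\ref{main} has the optimal order. We obtain
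its optimal coefficient only in Theorem~\ref{exact}, which gives up linear space and
fast rebuilding. A gap of $\log\log\log n$ remains in the worst-case depth. Also,
Theorem~\ref{lower} compares with the entropy, and it does not rule out
$\OPT+O(m+n)$ comparisons.

\section{Point location in disconnected subdivisions}

Connectivity was used through Lemma~\ref{cover}. We first show that
Theorem~\ref{main} fails without it. Then we prove Theorem~\ref{general} by a
different method.

\begin{theorem}\label{fourthirds}
For arbitrarily large $n$, there is a subdivision of size $n$ on which, for every $m$,
every deterministic structure that answers queries by comparisons needs
$(4/3-o(1))\,\OPT$ of them on some sequence of length $m$. The $o(1)$ term tends to
zero as $n\to\infty$.
\end{theorem}

\begin{proof}
Take the boundaries of the squares $[i+\delta,i+1-\delta]\times[j+\delta,j+1-\delta]$
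for $0\le i,j\le k$. The lines $x=1,\dots,k$ and $y=1,\dots,k$ are free, and we call
them \emph{corridors}. On each corridor, mark the $k+1$ points whose other coordinate
is one of $\frac12,\dots,k+\frac12$. For small $\delta$, a segment between two marked
points is free only if it lies on a corridor.

Consider any linear decision tree. At each of the $k^2$ crossings, the two horizontal
marked neighbors or the two vertical ones lie in different leaves. Otherwise, by
convexity, all four would share a leaf. Each leaf contains marked points of only one
corridor, and these are consecutive. So at least $k^2$ leaves contain marked points,
and an adversary that queries marked points can force $2\log_2k$ comparisons each time.

By symmetry, suppose that at least half of these queries lie on horizontal corridors.
Consider the tree that first searches among the lines of the horizontal edges, stops
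if it is in a free strip, and otherwise searches among the lines of the vertical
edges. It shows that $\OPT\le m(\frac32\log k+O(1))$.
\end{proof}

\subsection{Tools}

We use two classical results. Both are deterministic.

\emph{Partitions}~\cite{Mat92}. Let $r\le\sqrt N$. In time $O(N\log r)$, a multiset of
$N$ points can be divided into $O(r)$ classes of size $\Theta(N/r)$, such that any line
avoiding the points meets the convex hulls of $O(\sqrt r)$ classes.

\emph{Cuttings}~\cite{Cha93,Mat92}. Given weighted lines and $r\ge1$, we can partition
the square in polynomial time into $O(r^2)$ triangles, each of which is met by at most
a $1/r$ fraction of the total weight.

From the first result we get \emph{$r$-samples}: choose one point from each class of a
partition with parameter $r^2$, or all points if $N<r^4$. This takes time $O(N\log r)$
and gives $O(r^4)$ points. A region bounded by $O(1)$ lines that misses the sample
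contains $O(N/r)$ of the $N$ points. (For queries, we compute the sample in the
original plane, where the tie-breaking shift is a translation.)

Let $\omega$ be an open wedge with apex $y$ in the square and angle less than $\pi$.
Consider the closed convex hull of the parts of the edges of $S$ inside $\omega$. If it
does not contain $y$, then the part of its boundary that faces $y$ is a convex chain
joining the two sides of $\omega$. We call this chain the \emph{front} of $\omega$. The
line of any front edge cuts off a free triangle from $\omega$.

\begin{lemma}\label{oracle}
With $O(n\log n)$ preprocessing time and $O(n)$ space, we can do each of the following
in time $O(n^{0.96})$:
\begin{enumerate}
\item[(a)] test whether a triangle is free;
\item[(b)] count the edge endpoints in a wedge, and find a ray that splits it into two
open wedges with at most half of them each;
\item[(c)] given a wedge that has a front and a ray from its apex, find the front edge
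immediately to a given side of the ray.
\end{enumerate}
\end{lemma}

\begin{proof}
With $r=n^{1/10}$, partition the edges by their first endpoints, and then each class by
the second endpoints. This gives $O(r^2)$ groups. For each group, we store the convex
hull of its first endpoints and that of its second endpoints. If the two hulls are
disjoint, all separating lines meet the edges of the group in the same order, and we
store this order.

We shift the lines that define an operation infinitesimally, into the region in
question, so that they avoid all endpoints. A group is \emph{cut} if one of these lines
meets one of its hulls. The cut groups contain $O(n/\sqrt r)=O(n^{0.95})$ edges, which
we inspect one by one. In an uncut group, each hull is entirely inside or entirely
outside the region, and each of the lines meets all edges or none.

For (a), an uncut group meets the triangle exactly if a hull lies inside it or an edge
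crosses a side. We test the latter by binary search in the stored order.

For (b), counting is immediate. Take one point from each hull inside the wedge, and run
a binary search among the rays through these points. No entire hull lies strictly
between two consecutive rays, so the remaining endpoints belong to cut groups, and we
select among them directly.

For (c), we find the first point where each side of the wedge hits an edge, by binary
search as in (a). These two points and the endpoints inside the wedge determine the
front. We collect the individually inspected points into one hull on each side of the
ray. The desired edge is a common tangent of two hulls on opposite sides of the ray, and
we try all $O(r^4)$ pairs in $O(\log n)$ time each.
\end{proof}

\subsection{Description of the structure}

A free triangle is visible from any query inside it. We use this to learn a small set
$\Lambda$ of lines that outlines the popular free triangles. We then adapt cuttings to
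$\Lambda$ by iterative reweighting, a technique that we borrow from Chazelle and
Welzl~\cite{CW89}. As in odds-on trees~\cite{BDDDKM10b}, free cells act as a filter in
front of a worst-case structure.

Let $b\eqdef\lceil n^\eps\rceil$ for a small constant $\eps>0$. A \emph{step} consists of
$\Delta\eqdef\lceil n/b^3\rceil$ queries, a \emph{round} of $b^2$ steps, and an
\emph{epoch} of $b$ rounds. Thus, a round has $R\eqdef b^2\Delta$ queries, and an epoch
has $\Theta(n)$. Let $r_i\eqdef2^{2^i}$, and let $k$ now be the largest integer with
$r_{k+1}\le b$. The structure again has three parts.

\begin{enumerate}
\item A static point location structure with $O(\log n)$ query time~\cite{Kir83}. We
call it level $k+1$.

\item A set $Y$ of earlier query points, emptied at the start of each epoch. Each
$y\in Y$ has a set of rays, initially the four axis directions. The open wedges between
consecutive rays are the \emph{gaps} of $y$. A gap is \emph{empty} if it contains no edge
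endpoint.

At the end of a round, for each $i\le k+1$, we take an $r_i$-sample of the queries
answered at level $i$ in this round. For each $y\in Y$, we split every nonempty gap that
contains a sampled query, using Lemma~\ref{oracle}(b). Then we add the sampled points to
$Y$, without their tie-breaking shift.

Next, for each $y\in Y$, each wedge bounded by two of its rays that has a front, and each
of its rays in the closed wedge, we find the front edges next to that ray. The triangles
that they cut off are the \emph{candidates}. The set $\Lambda$ for the next round consists
of the lines of their sides.

\item For each level $i=0,\dots,k$, a weighting of $\Lambda$ and a cutting for it with
parameter $r_i$. The cutting has a point location structure, and its free triangles are
labeled with their faces. All weights are $1$ at the start of a round.

A query \emph{hits} $\ell\in\Lambda$ at level $i$ if it reaches this level and $\ell$ meets
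its triangle in the cutting. After each step, we multiply the weight of $\ell$ at level $i$
by $1+h/\Delta$, where $h$ is its number of hits at this level in this step. Then we
recompute the cuttings.
\end{enumerate}

A query visits the levels in increasing order, until it lands in a free triangle or
reaches level $k+1$. If it is answered at level $i$, it takes time $O(2^i)$. This also pays
for its share of the sampling.

The hits are computed from one counter per triangle. There are $b^{O(1)}$ points, rays and
lines, so all remaining work takes time $b^{O(1)}n^{0.96}$ per epoch. This is $O(n)$ for
small $\eps$. The space is $O(n)$.

\subsection{Analysis of the structure}

We show that any fixed free triangle is learned in all but a few rounds.

\begin{lemma}\label{rounds}
Let $T$ be a free triangle. In all but $O(\log^2n)$ rounds of an epoch, the following holds
for every $i\ge1$: the number of queries in $T$ answered at level $i$ is $O(R/r_{i-1})$.
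\end{lemma}

\begin{proof}
In a round whose samples miss $T$, the number is $O(R/r_i)$. We set aside the first round
in which some query in $T$ is sampled, let $y$ be this point, and consider the later rounds.
Split $T$ into at most three triangles with apex $y$. It suffices to treat one of them, $T'$.
Let $J$ be its wedge at $y$, and let $\ell$ be the line of its opposite side.

\emph{Covering $T'$.} At most two gaps of $y$ contain a side of $J$, and we call them
\emph{end gaps}. The gaps contained in $J$, if there are any, form a wedge $\omega$. Since
$T'$ is free, all edges within $\omega$ lie on or beyond $\ell$, so $\omega$ has a front. Fix
a vertex $z$ of the front that is closest to $\ell$, and let $\gamma\subseteq\omega$ be a gap
whose closure contains $z$. We call $\gamma$ and the end gaps \emph{critical}.

Consider the part of $\omega$ on one side of $\gamma$, and the front edge in this part that is
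next to $\gamma$. By convexity, the distance from $\ell$ does not decrease as we move along this
edge away from $z$. Thus, the line of the edge stays on or beyond $\ell$ throughout this part of
$\omega$, and its candidate covers the corresponding part of $T'$. Moreover, the edges in an
empty gap pass all the way across it. Its front is then a single edge, whose candidate contains
all points of $T'$ in the gap. We conclude that $T'$ is covered by at most five candidates and
the nonempty critical gaps.

\emph{Exceptional rounds.} Call a round \emph{exceptional} if a sampled query lies in a nonempty
critical gap. This gap is then split, and the number of endpoints is halved. Hence end gaps are
split $O(\log n)$ times in the epoch. The wedge $\omega$ changes only at these times. While it is
unchanged, $z$ is fixed, and gaps with $z$ in their closure are split $O(\log n)$ times. So there
are $O(\log^2n)$ exceptional rounds.

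\emph{The other rounds.} Here the nonempty critical gaps contain $O(R/r_i)$ queries answered at
level $i$. Now consider a query in one of the five candidates that is answered at level $i$. Its
triangle at level $i-1$ is not free, so it is not contained in the candidate. The query therefore
hits one of $15$ fixed lines of $\Lambda$ at level $i-1$.

It remains to bound the hits on one line at this level. Let $r\eqdef r_{i-1}$. Each query hits at
most a $1/r$ fraction of the weight, so a step multiplies the total weight by at most $1+1/r$.
Since $1+x\ge2^x$ on $[0,1]$, a line with $h$ hits in the round ends with weight at least
$2^{h/\Delta}$. Thus, $2^{h/\Delta}\le|\Lambda|(1+1/r)^{b^2}$. As $r\le b$, this gives
$h=O(\Delta\log b+R/r)=O(R/r)$.
\end{proof}

\begin{proof}[ of Theorem~\ref{general}]
Fix an assignment that attains $\HH$, and a triangle $T$ with $f\eqdef f(T)\ge1$. The rounds
excluded in Lemma~\ref{rounds} contain $O(R\log^2n)=O(n/r_k)$ queries per epoch, because
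$r_k\le\sqrt b$. Over the whole sequence, $O((m+n)/r_{i-1})$ queries in $T$ are therefore answered
at level $i\ge1$.

Let $x\eqdef\log((m+n)/f)$. The queries assigned to $T$ take time $O(fx)$ on the levels with
$2^{i-1}\le x$. On the other levels, they take time
\[
O\Bigl(\sum_{i:\,2^{i-1}>x}2^i\,\frac{m+n}{2^{2^{i-1}}}\Bigr)
=O\bigl(x\,2^{-x}(m+n)\bigr)=O(fx).
\]
Summing over $T$ gives $O(m\HH+n)$, which is $O(\OPT+n)$ by Lemma~\ref{opt}. Preprocessing adds
$O(n\log n)$, and maintenance adds $O(m+n)$.
\end{proof}

\end{document}
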